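# Intersection Queries for Spheres in Three Dimensions and Related Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be a set of $n$ spheres or balls of arbitrary radii in $\mathbb R^3$. We store $\mathcal T$ in $O^*(n^{3/2})$ space so that the objects met by a query sphere or ball can be counted in $O^*(n^{1/2})$ time. (The notation $O^*(\cdot)$ suppresses a factor $n^\varepsilon$, for any fixed $\varepsilon>0$.) These are the bounds for points and halfspaces in $\mathbb R^3$, so the radius costs nothing, and they are optimal in the semigroup model. In particular, the intersecting pairs among $n$ spheres can be counted in $O^*(n^{3/2})$ expected time, instead of $O^*(n^{8/5})$. We also obtain the optimal query time $O^*(n/s^{1/3})$ for counting points in a query ball, with any storage $s\in[n,n^{3/2}]$. For detection queries the results extend to every odd dimension $d$, with $O^*(n^{2d/(d+1)})$ storage and $O^*(n^{(d-1)/(d+1)})$ query time.

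The main tool is a partition theorem for flats in complex projective space. It has the parameters of Guth's polynomial partition, but it remains effective when all the flats lie in a real hypersurface.

## 1 Introduction

In intersection searching one stores a set of geometric objects so as to detect, count, or report those that meet a query object. Spheres are the simplest curved objects, and they give rise to three classical instances in $\mathbb R^d$:

- **(S1)** the input consists of points and the query is a ball or a spherical shell;
- **(S2)** the input consists of balls or shells and the query is a point;
- **(S3)** the input and the query are spheres or balls.

A sphere has one more degree of freedom than a hyperplane, and the standard solutions pay for it by working in $\mathbb R^{d+1}$. We show that in odd dimensions, at the point where on-line and off-line costs balance, this payment is unnecessary.

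### 1.1 Related work

Suppose that input objects have $t_o$ parameters and query objects have $t_q$ parameters. Semi-algebraic range searching [3, 4, 25] then gives query time

$$O^*\Big(\big(n/s^{1/t_q}\big)^{\frac{1-1/t_o}{1-1/t_q}}\Big)\tag{1}$$

with $O^*(s)$ storage; see Agarwal, Aronov, Ezra, Katz, and Sharir [2, Appendix A]. For counting in (S1)–(S3) with $d\ge3$, and for detecting intersections between spheres, we know of no better bounds. One-sided emptiness problems, such as asking whether a solid ball contains an input point, are easier [24] and are not our concern.

For flat objects in $\mathbb R^3$, bound (1) can be beaten by applying Guth's partition [22] in the ambient space. Ezra and Sharir [18] did this for ray shooting amid triangles, and [2] did it for general plates and arcs. The first open problem of [2] concerns input and query objects that are both curved surfaces. It proposes sphere-intersection searching as the problem to which the case of spherical caps might be reduced.

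In the plane, bounds better than (1) were obtained by cutting curves into pseudo-segments [10], and were recently improved for circles [11]. Afshani and Cheng [1] showed that for very fast queries, already with planar annuli, the extra parameter must be paid for in storage.

The closest predecessor of our work is combinatorial. Lie's correspondence turns spheres in $\mathbb R^3$ into complex lines, and tangent spheres into intersecting lines. Zahl [27] used it to obtain bounds of order $n^{3/2}$ for exact tangencies, under a non-degeneracy condition. Such bounds concern equalities, whereas a data structure must resolve inequalities, and for that it needs a partition.

Real polynomial partitioning does not supply a good one. The complex lines all lie in one real quadric of dimension five, which a partitioning polynomial in $\mathbb R^6$ may simply contain. Partitioning the quadric itself gives the exponent $5/3$, which is worse than (1); compare [15].

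### 1.2 Our results

**Searching amid spheres** (Sections 2 and 4). For odd $d$ we answer detection and maximum-weight queries of types (S1)–(S3) in $O^*(n^{(d-1)/(d+1)})$ time with $O^*(n^{2d/(d+1)})$ storage. For $d=3$ we also answer counting, reporting, and general semigroup queries. Both results are special cases of theorems on dominance searching among Hermitian matrices.

**A complex partition theorem** (Section 3). Given $n$ generic $(m-1)$-flats in $\mathbb{CP}^{2m-1}$, we construct $O(D^{2m-1})$ cells, each meeting $O(n/D^m)$ of the flats. Every $(m-1)$-flat is covered by $O(D^{m-1})$ cells. The cells overlap, and there is no zero set to handle.

The cells are metric balls in a Veronese embedding, for an inner product chosen to balance the input. The balancing step is a variant of radial isotropic position [7, 19] for subspaces [9, 17], and is akin to balanced projective embeddings [16]. The balls are counted with Lelong's volume inequality, as in Gromov [21]. Their use for partitioning appears to be new.

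**Trade-offs and off-line problems** (Section 5). We derive trade-offs for all storage sizes and identify ranges in which they are optimal. We also obtain smaller biclique covers for intersection graphs of spheres.

*Table 1. Exponents of $n$. The old query time is given by (1).*

| Input | Query | Storage | Old time | New time | Reference |
|---|---|---|---|---|---|
| Spheres or balls in $\mathbb R^3$ | Sphere or ball (count) | $3/2$ | $5/8$ | $1/2$ | Theorem 4.3 |
| Points in $\mathbb R^3$ | Ball (count) | $3/2$ | $5/9$ | $1/2$ | Theorem 4.3 |
| Balls in $\mathbb R^3$ | Point (count) | $2$ | $3/8$ | $1/3$ | Theorem 5.1 |
| Spheres in $\mathbb R^d$, $d$ odd | Sphere (detect) | $\frac{2d}{d+1}$ | $\frac{d^2+1}{(d+1)^2}$ | $\frac{d^2-1}{(d+1)^2}$ | Theorem 2.1 |

As in [2], we work in the real RAM, with operations on semi-algebraic sets of constant complexity taking constant time [8].

## 2 Intersection Searching amid Spheres in Odd Dimensions

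We first describe how input and query objects are represented. Let $d=2m-1$ with $m\ge2$.

**Spheres as matrices.** Write $c\in\mathbb R^d$ as $(c_0,z)\in\mathbb R\times\mathbb C^{m-1}$. For $r\in\mathbb R$ define the Hermitian $m\times m$ matrix

$$T(c,r)=\begin{pmatrix}(r+c_0)I_{m-1}&z\\ z^*&r-c_0\end{pmatrix}.$$

Its eigenvalues are $r-|c|$, $r+|c|$, and $m-2$ copies of $r+c_0$. Write $T\preceq Q$ if $Q-T$ is positive semidefinite, and $T\prec Q$ if it is positive definite. Since $T(c,r)$ is linear in $(c,r)$,

$$|c-c'|\le r'-r\iff T(c,r)\preceq T(c',r'),$$

and likewise with strict inequalities.

A *Hermitian predicate of order $m$* is a Boolean combination of $O(1)$ conditions $T\preceq Q$ or $T\prec Q$. Here $T$ and $Q$ are Hermitian $m\times m$ matrices attached to the input object and to the query, respectively, and different conditions may use different matrices.

All of (S1)–(S3) are of this form. Points have radius zero. Two balls meet if and only if $T(c,-r)\preceq T(c',r')$. Two spheres meet if and only if $|r-r'|\le|c-c'|\le r+r'$.

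**Matrices as flats.** To an $m\times m$ matrix $T$ we assign the $(m-1)$-flat

$$L_T=\{[\xi:T\xi]\mid \xi\in\mathbb C^m\setminus\{0\}\}\subset\mathbb{CP}^{2m-1}.$$

Then

$$L_T\cap L_Q\ne\emptyset\iff\det(T-Q)=0.\tag{2}$$

For $m=2$ this is Lie's correspondence, in the form used in twistor theory [26].

**General position.** Call a set of matrices *generic* if all their entries are algebraically independent over $\mathbb Q$. We enforce this by symbolic perturbation. In a condition $T\preceq Q$ we replace $T$ by $T-\epsilon I+E_T$, and in a condition $T\prec Q$ by $T+\epsilon I+E_T$. Here $\epsilon>0$ is infinitesimal, and the $m^2$ real coordinates of each Hermitian matrix $E_T$ are new independent infinitesimals, infinitely smaller than $\epsilon$.

For every query $Q$, the original condition holds if and only if the perturbed matrix satisfies $T\prec Q$. Moreover, $T-Q$ is now nonsingular and $T_{11}\ne Q_{11}$.

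We therefore work over a real closed extension of $\mathbb R$, and "connected" means semi-algebraically connected. Each primitive operation below involves $O(1)$ input objects, hence $O(1)$ infinitesimals, and takes constant time [8].

**Canonical subsets.** A *scheme of order $m$* for a predicate on $n$ input objects consists of the following.

- A family of nonempty *canonical subsets* $C$ with $\sum|C|^{2-1/m}=O^*(n^{2-1/m})$, constructed in $O^*(n^{2-1/m})$ expected time and space.
- A query procedure that runs in $O^*(n^{1-1/m})$ time and lists canonical subsets whose union is the set of objects satisfying the predicate. The listed subsets satisfy $\sum|C|^{1-1/m}=O^*(n^{1-1/m})$.

The scheme is *disjoint* if the listed subsets are always pairwise disjoint.

Schemes compose. For a conjunction, build a scheme for the second predicate on every canonical subset of the first. The two sums show that all bounds are preserved, and so is disjointness. A Boolean combination is a union of $O(1)$ mutually exclusive conjunctions. It therefore suffices to treat the single condition $T\prec Q$ and its negation, for a generic set $\mathcal T$ of Hermitian matrices.

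### 2.1 The overall data structure

Fix a large constant $D$. We build a tree $\Psi$ in which each node $v$ holds a set $\mathcal T_v\subseteq\mathcal T$ of $n_v$ matrices. The root holds $\mathcal T$. If $n_v$ is below a constant threshold, then $v$ is a leaf and its canonical subsets are singletons.

Otherwise we apply Theorem 3.4, proved in the next section. For a constant $c\ge1$ that depends only on $m$, it gives at most $cD^{2m-1}$ semi-algebraic *cells* $U_i\subset\mathbb{CP}^{2m-1}$, of constant complexity, such that

1. each cell meets at most $cn_v/D^m$ of the flats $L_T$, $T\in\mathcal T_v$;
2. every $(m-1)$-flat is covered by at most $cD^{m-1}$ cells.

The $i$th child of $v$ holds the matrices of $\mathcal T_v$ whose flats meet $U_i$. Empty children are omitted.

For an arbitrary Hermitian matrix $T$, let $I(T)=\{i\mid L_T\cap U_i\ne\emptyset\}$. Divide the space of all Hermitian matrices according to the value of $I(T)$, and divide each part into its connected components. This gives $O(1)$ semi-algebraic *classes*. The canonical subsets of $v$ are the nonempty intersections of $\mathcal T_v$ with the classes. The expected time spent at $v$ is $O(n_v)$.

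From one level of $\Psi$ to the next, $\sum n_v^{2-1/m}$ grows by a factor of at most

$$cD^{2m-1}\,(c/D^m)^{2-1/m}\le c^3.$$

The depth is at most $\log n/\log(D^m/c)$. If $D$ is large enough in terms of $\varepsilon$, the sum over all nodes is $O(n^{2-1/m+\varepsilon})$. This proves the bounds on canonical subsets, storage, and preprocessing.

### 2.2 The query procedure

At a leaf we test each matrix. At an interior node we find, by exhaustive search, a set $J$ of at most $cD^{m-1}$ indices whose cells cover $L_Q$.

Consider a class whose index set is disjoint from $J$. For every $T$ in this class, $L_T$ misses $L_Q$, so $T-Q$ is nonsingular by (2). The class is connected, so the number of negative eigenvalues of $T-Q$ is constant on it. We test one member of its canonical subset, and list the subset if that member satisfies the condition.

Every other matrix of $\mathcal T_v$ belongs to a child with index in $J$, and we search these children recursively.

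From one level to the next, the sum of $n_v^{1-1/m}$ over the visited nodes grows by a factor of at most

$$cD^{m-1}\,(c/D^m)^{1-1/m}\le c^2.$$

The sum over all visited nodes is thus $O^*(n^{1-1/m})$. Each node takes $O(1)$ time and lists $O(1)$ subsets. Storing the maximum weight of each canonical subset, we obtain the following.

**Theorem 2.1.** *Every Hermitian predicate of order $m$ has a scheme of order $m$. In particular, for odd $d\ge3$, detection and maximum-weight queries of types (S1)–(S3) on $n$ objects in $\mathbb R^d$ can be answered in $O^*(n^{(d-1)/(d+1)})$ time, using $O^*(n^{2d/(d+1)})$ storage and expected preprocessing time.*

*Remark.* A matrix may be found in several children, so this scheme cannot count. Section 4 removes the repetitions when $m=2$.

## 3 Partitioning Complex Projective Space

We now construct the cells used above. We work over $\mathbb C$ and pass to the perturbed input at the end of the section.

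### 3.1 An overview of Veronese metrics

Let $D\ge2$, $V=\operatorname{Sym}^D(\mathbb C^{2m})$, and $M=\dim V$. The Veronese embedding $\Phi([z])=[z^{\otimes D}]$ maps $\mathbb{CP}^{2m-1}$ into the projective space $\mathbb P(V)$. It sends a $k$-flat to a $k$-dimensional variety of degree $D^k$.

For an $(m-1)$-flat $L$, let $W_L\subset V$ be the linear span of $\Phi(L)$. Its dimension is $w=\binom{D+m-1}{m-1}$. Put

$$\lambda=2w/M=O(D^{-m}).$$

A Hermitian inner product $H$ on $V$ defines a metric on $\mathbb P(V)$. For points represented by $H$-unit vectors $v,v'$, it is

$$\delta_H=\sqrt{1-|H(v,v')|^2}.$$

We pull this metric back to $\mathbb{CP}^{2m-1}$ by $\Phi$. The inner product also defines the Fubini–Study volume, which we normalize so that a $k$-flat of $\mathbb P(V)$ has volume 1. We use two classical facts [14].

- **(F1)** The volume of a $k$-dimensional projective variety equals its degree.
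- **(F2)** Let $X$ be a closed analytic subset, of pure dimension $k$, of an open ball of radius $\rho\le1/2$. If $X$ contains the center, then its volume is at least $c_k\rho^{2k}$, where $c_k>0$ depends only on $k$.

Fact (F2) is Lelong's inequality. Its Euclidean form has a constant independent of the ambient dimension. On such a ball, in the affine chart at its center, the Fubini–Study and Euclidean metrics differ by a factor of at most 2. Hence $c_k$ depends on neither $M$ nor $H$.

The balls of radius $1/20$ about the points of a $\frac1{10}$-separated set are disjoint. Comparing volumes gives:

**Lemma 3.1.** *For every $H$ and every $1\le k\le 2m-1$, a $\frac1{10}$-separated subset of a $k$-flat in $\mathbb{CP}^{2m-1}$ has $O(D^k)$ points. The constant depends only on $k$.*

### 3.2 Balancing the input flats

Lemma 3.1 holds for every $H$, so we are free to choose $H$ so that no small ball meets many input flats. We first show that no subspace of $V$ is an obstacle.

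**Lemma 3.2.** *Let $T_1,\dots,T_n$ be generic, with $n>M^3$, and put $W_j=W_{L_{T_j}}$. For every nonzero subspace $U\subseteq V$,*

$$\frac1n\sum_j\dim(W_j\cap U)<\lambda\dim U.\tag{3}$$

*Proof.* Give $V$ its standard inner product, and let $P_X$ denote the orthogonal projection onto a subspace $X$. The unitary group of $\mathbb C^{2m}$ acts irreducibly on $V$. By Schur's lemma, the average of $P_{W_L}$ over a uniformly random flat $L$ is $(w/M)I$. Since $\dim(W_L\cap U)\le\operatorname{tr}(P_{W_L}P_U)$, some flat satisfies

$$\dim(W_L\cap U)\le(w/M)\dim U.\tag{4}$$

Let $K$ be the field generated by the coordinates of a basis of $U$. Its transcendence degree is at most $M^2$. Inequality (4) is a lower bound on the rank of a matrix, so it holds on a nonempty Zariski-open set of flats, defined over $K$. The flats $L_T$ are Zariski dense among all $(m-1)$-flats. Thus, if $L_{T_j}$ violates (4), the entries of $T_j$ satisfy a nonzero polynomial equation over $K$.

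Suppose that $b$ of the matrices violate (4). All $nm^2$ entries together then have transcendence degree at most $M^2+nm^2-b$ over $\mathbb Q$. Genericity gives $b\le M^2$. The left side of (3) is therefore at most $(w/M+M^2/n)\dim U<\lambda\dim U$. ∎

**Lemma 3.3.** *If (3) holds for all $U\ne0$, then there is an inner product $H$ on $V$ such that every $H$-unit vector $v$ satisfies*

$$\frac1n\sum_j\|P_jv\|_H^2\le\lambda,$$

*where $P_j$ is the $H$-orthogonal projection onto $W_j$.*

*Proof.* Let $\det(H|W)$ be the Gram determinant, under $H$, of a basis of $W$ that is orthonormal in the standard inner product. We minimize

$$F(H)=\frac1n\sum_j\log\det(H|W_j)-\lambda\log\det H$$

over $0\prec H\preceq I$.

We first show that the minimum is attained. It suffices to show that every sequence of inner products whose least eigenvalue tends to 0 has a subsequence on which $F\to\infty$.

Write the eigenvalues as $e^{-t_l}$, with $t_1\ge\dots\ge t_M\ge t_{M+1}=0$. Pass to a subsequence on which the orthonormal eigenbases converge, to $e_1,\dots,e_M$. Put $U_l=\operatorname{span}(e_1,\dots,e_l)$.

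For $W=W_j$, let $J$ be the set of indices $l$ with $\dim(W\cap U_l)>\dim(W\cap U_{l-1})$. Choosing a basis of $W$ in echelon form shows that its $J$-minor in the limit basis is nonzero. The corresponding minor in the moving eigenbasis is therefore eventually bounded away from zero. All terms of the Cauchy–Binet expansion of $\det(H|W)$ are nonnegative, so keeping only the term $J$ gives

$$\log\det(H|W)\ge-\sum_{l\in J}t_l-O(1)=-\sum_{l=1}^M(t_l-t_{l+1})\dim(W\cap U_l)-O(1).$$

Consequently

$$F(H)\ge\sum_{l=1}^M(t_l-t_{l+1})\Big(\lambda l-\frac1n\sum_j\dim(W_j\cap U_l)\Big)-O(1).$$

By (3), each large parenthesis is a positive constant along the subsequence. The differences $t_l-t_{l+1}$ are nonnegative and sum to $t_1\to\infty$. Hence $F\to\infty$, as claimed.

Let $H$ be a minimizer and $v$ an $H$-unit vector. For $0<\theta<1$, the form

$$H_\theta(x,x)=H(x,x)-\theta|H(x,v)|^2$$

is also feasible. Therefore

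$$0\le F(H_\theta)-F(H)=\frac1n\sum_j\log\big(1-\theta\|P_jv\|_H^2\big)-\lambda\log(1-\theta).$$

Divide by $\theta$ and let $\theta\to0$. ∎

### 3.3 Constructing the cells

Take $H$ from Lemma 3.3. Let $z_1,\dots,z_t$ be a maximal $\frac1{10}$-separated subset of $\mathbb{CP}^{2m-1}$. By Lemma 3.1, $t=O(D^{2m-1})$. Define

$$U_i=\{z\mid\delta_H(z,z_i)<1/2\}.$$

Every point lies within distance $1/10$ of some $z_i$, so every set of diameter at most $1/4$ is contained in a cell. By Lemma 3.1, an $(m-1)$-flat is covered by $O(D^{m-1})$ balls of radius $1/10$, and hence by that many cells.

Let $v_i$ be a unit vector representing $\Phi(z_i)$. If $L_{T_j}$ meets $U_i$, then $W_j$ contains a unit vector $v$ with $|H(v_i,v)|^2>3/4$. Then $\|P_jv_i\|_H^2>3/4$. By Lemma 3.3, at most $\frac43\lambda n$ flats meet $U_i$.

For fixed $m$, $D$, and $n$, the assertion that (3) implies the existence of such $H,z_1,\dots,z_t$ is a first-order sentence. So is the existence, for every $U$, of a flat satisfying (4). Both therefore hold over every real closed field [8]. The rest of the proof of Lemma 3.2 is algebraic, so the construction applies to the perturbed input.

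To compute the cells, we run the construction on a random sample of constant size greater than $M^3$. Quantifier elimination finds $H$ and the centers in constant time. The sets $\{T\mid L_T\cap U\ne\emptyset\}$, where $U$ ranges over all balls of all the metrics $\delta_H$, form a semi-algebraic family of bounded VC-dimension. With probability at least $1/2$, a large enough sample estimates the fraction of the input in each of them to within $\lambda$. Each cell then meets at most $3\lambda n$ flats. We check this and repeat if necessary.

**Theorem 3.4.** *Fix $m,D\ge2$, and let $\mathcal T$ be a generic set of $n$ matrices of size $m\times m$, with $n$ sufficiently large. In $O(n)$ expected time one can compute an inner product $H$ and $O(D^{2m-1})$ semi-algebraic cells of constant complexity in $\mathbb{CP}^{2m-1}$, such that*

- *(a) each cell meets $O(n/D^m)$ of the flats $L_T$, $T\in\mathcal T$;*
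- *(b) every $(m-1)$-flat is covered by $O(D^{m-1})$ cells;*
- *(c) every set of $\delta_H$-diameter at most $1/4$ is contained in a cell.*

*The constants in the number of cells and in (a) and (b) depend only on $m$.*

## 4 Counting and Reporting in Three Dimensions

Now let $m=2$, so that $L_Q$ is a complex line. Parametrize it by

$$p_Q(\zeta)=[\xi:Q\xi],\qquad \xi=(\zeta,1),\quad\zeta\in\mathbb C,$$

which omits only the point at $\zeta=\infty$. To a Hermitian matrix $T$ with $T_{11}\ne Q_{11}$ we assign the *witness*

$$\zeta_Q(T)=-\frac{T_{12}-Q_{12}}{T_{11}-Q_{11}}.$$

If $T-Q$ is singular, its kernel is spanned by $(\zeta_Q(T),1)$. Thus

$$\det(T-Q)=0\ \Longrightarrow\ p_Q(\zeta_Q(T))\in L_T.\tag{5}$$

We avoid repetitions by dividing the $\zeta$-plane among the cells, and handling each matrix in the part that contains its witness. If the parts are triangles, selecting matrices by their witnesses is a halfspace problem in $\mathbb R^3$.

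### 4.1 Decomposing a line into triangles

In this section a *triangle* is a subset of $\mathbb C$ defined by at most three real linear equations or strict inequalities. It may be unbounded or lower-dimensional.

**Lemma 4.1.** *For every $H$ and $Q$, the plane $\mathbb C$ can be partitioned into $O(D\log D)$ triangles whose images under $p_Q$ have $\delta_H$-diameter at most $1/4$.*

*Proof.* We measure area, length, and $H$-diameter through the holomorphic embedding $\Phi\circ p_Q$ of the Riemann sphere. The total area is $D$, by (F1). Let $\alpha<1$ be a small absolute constant.

For $0\le r<R\le\infty$, let $A(c;r,R)=\{\zeta\mid r\le|\zeta-c|\le R\}$. Call this annulus *light* if the open annulus $r/2<|\zeta-c|<2R$ has area at most $\alpha$.

*A light annulus has $H$-diameter $O(\sqrt\alpha)$.* Let $\ell(t)$ be the length of the circle $|\zeta-c|=t$. The induced metric is conformal, so by Cauchy–Schwarz $\int\ell(t)^2\,dt/t$ is at most a constant times the area swept. Hence there are circles of length $O(\sqrt\alpha)$ with radii in $(r/2,r)$ and in $(R,2R)$. Omit the first if $r=0$ and the second if $R=\infty$.

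These circles bound a connected region of the Riemann sphere that contains the annulus and has area at most $\alpha$. By (F2), every point of this region is within $O(\sqrt\alpha)$ of one of the circles. The claim follows by connectivity. Fix $\alpha$ so that the $H$-diameter is at most $1/4$.

From now on all distances are Euclidean. By the $\varepsilon$-net theorem, there is a set $S$ of $O(D\log D)$ points, with $|S|\ge2$, that meets every open annulus of area greater than $\alpha$. We subdivide the plane in the manner of approximate Voronoi diagrams [5]. Call a dyadic square with center $o$ and circumradius $\rho$ *busy* if $S\cap B(o,8\rho)$ has diameter at least $\rho/10$.

*There are $O(|S|)$ busy squares.* Order $S$ by farthest-first traversal, and let $r(q)$ be the distance from $q$ to the earlier points. Fix a busy square. The points with $r(q)\ge\rho/100$ form a prefix, and every point of $S$ is within $\rho/100$ of this prefix. So two distinct prefix points lie in $B(o,9\rho)$. The later one satisfies $\rho/100\le r(q)\le18\rho$, and we charge the square to it. Each point is charged $O(1)$ times.

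Draw the busy squares and their children. Since dyadic squares are nested or have disjoint interiors, the resulting subdivision has complexity $O(|S|)$.

*Every face $f$ lies in a light annulus.* Suppose first that $f$ lies in a drawn square, and take the smallest one, with center $o$ and circumradius $\rho$. This square is not busy. If $S$ misses $B(o,2\rho)$, then $A(o;0,\rho)$ is light and contains $f$.

Otherwise pick $c\in S\cap B(o,2\rho)$, and let $\gamma<\rho/10$ be the diameter of $S\cap B(o,8\rho)$. If $\gamma>0$, every point within $3\gamma$ of $c$ lies in a dyadic square with circumradius in $[\gamma,2\gamma)$. That square is busy and smaller than ours, so it is disjoint from $f$. In all cases $f\subseteq A(c;3\gamma,3\rho)$. This annulus is light, because $S$ has no point with $3\gamma/2<|\zeta-c|<6\rho$.

If $f$ lies in no drawn square, the same argument with any $c\in S$ and $\gamma=\operatorname{diam}S$ places it in the light annulus $A(c;3\gamma,\infty)$.

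The annuli are closed, so they also contain the closures of the faces. Triangulating the subdivision proves the lemma. ∎

For fixed $D$ the lemma is a first-order statement. It therefore holds over our extension field, and the triangles can be found in constant time.

### 4.2 Reduction to halfspace queries

Put $\pi(T)=(T_{11},\operatorname{Re}T_{12},\operatorname{Im}T_{12})\in\mathbb R^3$. Once the sign of $T_{11}-Q_{11}$ is fixed, a linear condition on $\zeta_Q(T)$ is a linear condition on $\pi(T)$. So, for a triangle $\Delta$, the witness is defined and lies in $\Delta$ exactly when $\pi(T)$ lies in one of two disjoint cones. Each cone is an intersection of $O(1)$ open or closed halfspaces.

We need the classical structure for such ranges, with one additional property.

**Lemma 4.2.** *For $n$ points in $\mathbb R^3$, and ranges that are intersections of $O(1)$ open or closed halfspaces, there is a disjoint scheme of order 2 with the following property. Each canonical subset is contained in an associated semi-algebraic region of constant complexity. Whenever a query lists the subset, this region is contained in the query range.*

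*Proof.* By composition, intersecting the regions of the successive levels, it suffices to treat one halfspace. We may assume that its plane is non-vertical, by building one structure for each coordinate direction.

Let $E$ be a large constant. By [23], the points can be divided into $O(E^3)$ parts of size at most $n/E^3$. Each part lies in a relatively open simplex, and any plane crosses $O(E^2)$ of these simplices. Each part is a canonical subset, with its simplex as region.

For each part, take a $(1/E)$-cutting of its dual planes [13]. It consists of $O(E^3)$ relatively open simplices $\tau$, each crossed by at most $n/E^4$ of these planes. For each $\tau$, we recurse on the points whose planes cross $\tau$. The other points of the part form up to three canonical subsets: those above, those on, and those below every plane represented by $\tau$. The region of each is the set of all points of $\mathbb R^3$ in that position. At a leaf, each point is its own canonical subset and region.

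A query settles the parts whose simplices it does not cross. In each remaining part it locates its dual point, lists the appropriate subsets, and recurses once. Thus a node has $O(E^6)$ children of size at most $n/E^4$, and a query visits $O(E^2)$ of them. The analysis of Section 2 applies, with $m=2$ and $D=E^2$. ∎

### 4.3 The overall data structure

We use the tree $\Psi$ of Section 2.1, with new canonical subsets at the interior nodes. For each cell $U_i$ of a node $v$, let

$$N_i=\{T\text{ Hermitian}\mid L_T\cap U_i=\emptyset\}.$$

Build the structure of Lemma 4.2 on the points $\pi(T)$, $T\in\mathcal T_v\cap N_i$. Split each of its canonical subsets, with region $\omega$, according to the $O(1)$ connected components of $N_i\cap\pi^{-1}(\omega)$. The resulting *fragments* are the canonical subsets of $v$.

The query procedure receives a node $v$ and a convex set $\Omega\subseteq\mathbb C$. It lists a partition of those $T\in\mathcal T_v$ that satisfy the condition and have $\zeta_Q(T)\in\Omega$. We start at the root with $\Omega=\mathbb C$. At a leaf we test each matrix.

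At an interior node we compute the triangles of Lemma 4.1. By Theorem 3.4(c), for each triangle $\Delta$ we can choose one cell $U_i\supseteq p_Q(\Delta)$. We then handle the matrices with witness in $\Omega\cap\Delta$ in two groups.

- **Matrices outside $N_i$.** These are held by the $i$th child, which we search recursively with $\Omega\cap\Delta$.
- **Matrices in $N_i$.** The set $\Omega\cap\Delta$ is defined by $O(\log n)$ linear conditions, so it splits into $O(\log n)$ triangles. We query the secondary structure with the cones of these triangles. For each fragment of each subset returned, we test one member and list the fragment if that member satisfies the condition.

To justify the last test, let $\omega$ be the region of a returned subset, and let $T$ be any matrix in $N_i\cap\pi^{-1}(\omega)$. Its witness is defined and lies in $\Delta$, so $p_Q(\zeta_Q(T))\in U_i$. Since $L_T$ misses $U_i$, (5) shows that $T-Q$ is nonsingular. The number of negative eigenvalues of $T-Q$ is therefore constant on each component of $N_i\cap\pi^{-1}(\omega)$, and hence on each fragment.

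Each matrix has its witness in exactly one triangle and belongs to exactly one of the two groups. By induction, the listed sets form the required partition.

A node now costs $O^*(n_v^{3/2})$ storage and preprocessing time. A call at $v$ costs $O^*(n_v^{1/2})$, up to logarithmic factors in $n$, and makes $O(D\log D)$ recursive calls. The same bounds hold for the two sums in the definition of a scheme. In the query analysis of Section 2.2, the factor $c^2$ per level becomes $O(\log D)$. Its total effect is $n^{O(\log\log D/\log D)}$, which is at most $n^\varepsilon$ for large $D$. We have proved:

**Theorem 4.3.** *Every Hermitian predicate of order 2 has a disjoint scheme of order 2. In particular, counting and semigroup queries of types (S1)–(S3) on $n$ objects in $\mathbb R^3$ can be answered in $O^*(n^{1/2})$ time, using $O^*(n^{3/2})$ storage and expected preprocessing time. Reporting $k$ objects takes $O(k)$ additional time.*

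## 5 Space/Query-Time Trade-Offs and Off-Line Problems

We attach our structures to the leaves of two known trees. Fix a leaf size $n_0\le n$.

**Less storage.** Suppose that input objects have $t_o$ parameters. The partition tree of [4, 25], stopped at size $n_0$, has size $O^*(n)$ and $O^*(n/n_0)$ leaves. A query reaches $O^*((n/n_0)^{1-1/t_o})$ leaves, and obtains the rest of its output as that many disjoint canonical subsets. With our structure at each leaf, the storage and query time are

$$O^*\big(n\,n_0^{1-1/m}\big)\qquad\text{and}\qquad O^*\big((n/n_0)^{1-1/t_o}\,n_0^{1-1/m}\big).$$

**More storage.** Suppose that queries have $t_q$ parameters. The point-enclosure tree of [3], stopped at size $n_0$, has $O^*((n/n_0)^{t_q})$ leaves and size $O^*(n_0(n/n_0)^{t_q})$. A query reaches one leaf, and obtains the rest of its output as $O^*(1)$ disjoint canonical subsets. The storage and query time become

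$$O^*\big((n/n_0)^{t_q}\,n_0^{2-1/m}\big)\qquad\text{and}\qquad O^*\big(n_0^{1-1/m}\big).$$

Both trees are described in detail in [2, Appendix A]. Points have $d$ parameters and spheres have $d+1$. Eliminating $n_0$ gives the following.

**Theorem 5.1.** *Let $d\ge3$ be odd. With $O^*(s)$ storage and expected preprocessing time, one can answer*

- *(a) queries of type (S1) in $O^*(n/s^{1/d})$ time, for $n\le s\le n^{2d/(d+1)}$;*
- *(b) queries of type (S2) in $O^*(n/s^{1/d})$ time, for $n^{2d/(d+1)}\le s\le n^d$;*
- *(c) queries of type (S3) in $\mathbb R^3$ in $O^*(n^{5/4}/s^{1/2}+n^{4/5}/s^{1/5})$ time, for $n\le s\le n^4$.*

*For $d=3$ this covers counting, semigroup, and reporting queries, the last with $O(k)$ additional time. For $d\ge5$ it covers detection and maximum-weight queries.*

*Remark (optimality).* In the semigroup arithmetic model, halfspace range counting needs query time $n/s^{1/d}$, up to logarithmic factors [6]. On a finite point set every halfspace can be replaced by a ball. Hence, for $d=3$, part (a) is optimal up to the factor $n^\varepsilon$, and so is Theorem 4.3 for (S1) and for balls in (S3).

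Chazelle's bound [12] is the same, holds for maximum-weight queries, and is proved with slab queries. Slabs can be replaced by shells, so part (a) is optimal for shells in every odd dimension.

Finally, we query a scheme with $n$ objects, and pair each canonical subset with the queries that list it. This gives a biclique cover of the relation, in which the total number of vertices is $O^*(n^{2-1/m})$. It is a biclique partition if the scheme is disjoint. In a $K_{u,u}$-free graph, a biclique has at most $u$ times as many edges as vertices.

**Corollary 5.2.**

- *(a) The intersecting pairs among $n$ spheres or balls in $\mathbb R^3$ can be counted in $O^*(n^{3/2})$ expected time. Their intersection graph has a biclique partition of size $O^*(n^{3/2})$.*
- *(b) For odd $d$, the intersection graph of $n$ spheres or balls in $\mathbb R^d$ has a biclique cover of size $O^*(n^{2d/(d+1)})$, computable in that expected time.*
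- *(c) For odd $d$, if the incidence graph of $n$ points and $n$ spheres in $\mathbb R^d$ is $K_{u,u}$-free, then it has $O^*(u\,n^{2d/(d+1)})$ edges.*

For comparison, the general semi-algebraic bounds [2, 20] give the exponent $8/5$ in (a) and $2(d+1)/(d+2)$ in (b).

## 6 Discussion

Our data structures use only one property of the predicate: it can change only when two complex flats meet. Theorem 3.4 then yields the exponents that one would expect if the flats were real. The method leaves three questions open.

- **Even dimensions.** Pairing real coordinates into complex ones requires $d-1$ to be even. Embedding $\mathbb R^d$ in $\mathbb R^{d+1}$ gives nothing beyond (1). Can the exponent $2d/(d+1)$ be attained for all $d$?
- **Counting for $d\ge5$.** Lemma 4.1 is specific to complex lines. On a flat of higher dimension, a cell can be an arbitrarily thin neighborhood of a curved complex hypersurface, which a bounded number of polyhedra cannot approximate. Is there another way to remove the repetitions?
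- **Spherical caps.** Intersections between caps also change when a boundary circle becomes tangent to a sphere. Can this event be handled within the bounds of Theorem 4.3?
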